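\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\newcommand\Ho{\operatorname{Ho}}
\newcommand\sloc{\operatorname{sloc}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}

\numberwithin{equation}{section}

\begin{document}

\title[Coreflectivity by means of countable towers]{Coreflectivity of localizing subcategories \\ by means of countable towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Casacuberta, Guti\'errez and Rosick\'y: under Vop\v{e}nka's principle, in the homotopy category of a stable combinatorial model category, all semilocalizing subcategories are singly generated and coreflective, all subcategories closed under products and fibres are reflective, and localizing subcategories correspond bijectively to colocalizing ones. Vop\v{e}nka's principle enters through a single lemma about morphisms from a fixed object into coproducts. The rest of the proof takes place in the triangulated category, and needs neither transfinite constructions nor Brown representability.
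\end{abstract}

\subjclass[2020]{18G80, 18N40, 55P60, 03E55}

\maketitle

\begin{center}
{\sc Introduction}
\end{center}

Our aim in this article is to give an elementary proof of the main theorem of~\cite{CGR}. Assuming Vop\v{e}nka's principle, that theorem settles, for stable homotopy categories with combinatorial models, the question raised in \cite{HPS} of whether all localizing subcategories are coreflective.

We prove the theorem in its full form. Let $\cK$ be a stable model category whose underlying category is locally presentable, and assume Vop\v{e}nka's principle. Then a full subcategory of $\Ho(\cK)$ is reflective as soon as it is closed under products and fibres (Theorem~\ref{reflective}). If $\cK$ is also cofibrantly generated, that is, combinatorial, then each full subcategory closed under coproducts, cofibres and extensions is singly generated and coreflective (Theorem~\ref{coreflective}). These are Theorems 2.4 and~3.9 of~\cite{CGR}, and the bijection between localizing and colocalizing subcategories follows from them (Corollary~\ref{bijection}). In our proof, cofibrant generation serves only to provide a generator of $\Ho(\cK)$, so it can be replaced by the existence of one.

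The difficult half is coreflectivity. The proof in \cite{CGR} passes to a simplicial model, shows with the bar construction that the given subcategory $\cC$ is closed under homotopy colimits, and builds coreflections onto singly generated subcategories by a transfinite small object argument. It then reduces to that case by an accessibility theorem, which depends on Vop\v{e}nka's principle. Other treatments of the singly generated case are now available. Neeman \cite{N2} deduced it from Brown representability in well generated triangulated categories, which include those with combinatorial models by~\cite{R}. It also follows from the adjoint functor theorem for presentable $\infty$\nobreakdash-categories \cite{Lu}, a setting in which Vop\v{e}nka's principle was studied in~\cite{LM}. Each of these routes relies on a substantial theory.

We do not reduce to the singly generated case. Instead, we apply Vop\v{e}nka's principle to the morphisms from a generator into \emph{countable coproducts} of objects of~$\cC$. This produces a set $\cS\subseteq\cC$ such that every sequence in $\cC$ whose morphisms vanish on $\cS$ has zero telescope. Given any object $X$, we then kill the morphisms into $X$ from objects built from $\cS$ in finitely many steps, and we do this a second time. The resulting morphism $X\to X''$ kills all morphisms from objects of $\cC$, and its fibre is built from~$\cS$. Single generation and coreflectivity follow together.

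The manipulation of towers has well-known antecedents. Lemma~\ref{ghost} is the ghost lemma, in the form given by Christensen \cite[\S\,3]{Ch}. The vanishing of telescopes appears in \cite[\S\,4]{Ch} and in Modoi's proof \cite{Mo} of Krause's representability theorem~\cite{Kr}. Modoi observed that it allows one to build every object in two rounds of countably many steps, and Muro and Ravent\'os proved that the intersection of the powers of the phantom ideal has square zero \cite[Corollary~6.4.8]{MR}; see also~\cite{GPR}. Those results require a set of objects that generates the whole category and is perfect, or $\kappa$\nobreakdash-compact, in it. Our contribution is to notice that a much weaker condition, concerning only objects of $\cC$, already yields weak coreflections onto $\cC$, and that Vop\v{e}nka's principle gives this condition directly. The closest earlier condition that we know is \cite[Lemma~2.3]{N2}, which Neeman uses to verify a hypothesis of Brown's theorem.

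For the reflective half we follow the strategy of \cite{CGR}, in a shorter form. That half is now known to be equivalent to the weak Vop\v{e}nka principle~\cite{CG}. No result from the articles discussed above is used in our proofs. Besides the axioms of triangulated categories, we only need a few textbook facts from \cite{AR} and~\cite{Ho}, which are stated where they are used.

\section{Weak reflections in triangulated categories}
\label{prelim}

Throughout the article, $\cT$ is a triangulated category with products and coproducts, and $\Sigma$ is its suspension. Subcategories are full and closed under isomorphisms. No large cardinals are involved in this section.

\subsection{Closure conditions}

Given a triangle $X\to Y\to Z\to\Sigma X$, we call $X$ a \emph{fibre} of $Y\to Z$, we call $Z$ a \emph{cofibre} of $X\to Y$, and we call $Y$ an \emph{extension} of $X$ and~$Z$. By the octahedral axiom, a fibre of a composite $g\circ f$ is an extension of a fibre of $f$ and a fibre of~$g$.

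As in \cite{CGR}, a subcategory is \emph{semilocalizing} if it is closed under coproducts, cofibres and extensions. It then contains $0$ and is closed under~$\Sigma$. It is \emph{localizing} if it is also closed under~$\Sigma^{-1}$. The dual notions are \emph{semicolocalizing} and \emph{colocalizing}. We write $\sloc(\cS)$ for the smallest semilocalizing subcategory containing a class~$\cS$, and say that $\sloc(A)$ is \emph{singly generated} if $A$ is one object.

The following lemma is due to B\"okstedt and Neeman~\cite{BN}.

\begin{lemma}
\label{split}
Let $\cL\subseteq\cT$ be closed under products and fibres. If $e$ is an idempotent endomorphism of an object $A\in\cL$, then there are morphisms $p\colon A\to R$ and $i\colon R\to A$ with $R\in\cL$, $ip=e$ and $pi=1$. In particular, $\cL$ is closed under retracts.
\end{lemma}

\begin{proof}
Let $R\in\cL$ be a fibre of the endomorphism of $\prod_{n\ge 0}A$ which acts on each group $\prod_{n\ge 0}\cT(W,A)$ by $(a_n)\mapsto(a_n-ea_{n+1})$. This action is surjective, as $(b_n)$ is the image of the sequence $a_n=(1-e)b_n-\sum_{k<n}eb_k$. Its kernel consists of the constant sequences with value in $e\,\cT(W,A)$. Hence the first projection gives a morphism $i\colon R\to A$ which maps $\cT(W,R)$ bijectively onto $e\,\cT(W,A)$ for all~$W$. Thus $e=ip$ for some~$p$, and $ipi=ei=i$ implies $pi=1$.
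\end{proof}

\subsection{From weak reflections to reflections}

A morphism $r\colon X\to A$ with $A\in\cL$ is a \emph{weak reflection} onto $\cL$ if every morphism from $X$ to an object of $\cL$ factors through~$r$, and it is a \emph{reflection} if these factorizations are unique. The subcategory $\cL$ is \emph{(weakly) reflective} if every object has a (weak) reflection onto it. Coreflections and weak coreflections are defined dually.

The next result is a variant of Freyd's construction of initial objects; compare \cite[Proposition~1.4]{N1} and \cite[Corollary~2.3]{CGR}.

\begin{propo}
\label{upgrade}
A weakly reflective subcategory of $\cT$ closed under products and fibres is reflective. Dually, a weakly coreflective subcategory closed under coproducts and cofibres is coreflective.
\end{propo}

\begin{proof}
Call the subcategory $\cL$, and let $r\colon X\to A$ be a weak reflection. Let $b\colon A\to B$ be the composite of a cofibre $A\to Z$ of $r$ with a weak reflection $Z\to B$. Then $br=0$, and every $f\colon A\to Y$ with $Y\in\cL$ and $fr=0$ factors through~$b$.

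Let $u\colon A'\to A$ be a fibre of~$b$. Then $r=ur'$ for some~$r'$, and $r'=tr$ for some~$t$, since $A'\in\cL$. Put $e=ut$. Then $er=r$ and $be=0$, so
\begin{equation}
\label{kernel}
fr=0 \ \Longrightarrow\ fe=0 \qquad\text{for all $f\colon A\to Y$ with $Y\in\cL$.}
\end{equation}
Taking $f=1-e$, we see that $e$ is idempotent. Write $e=ip$ as in Lemma~\ref{split}. Then $pr\colon X\to R$ is a weak reflection, because $r=i(pr)$. If $h\colon R\to Y$ satisfies $hpr=0$ with $Y\in\cL$, then $hpe=0$ by~\eqref{kernel}, and hence $h=hpei=0$. Therefore $pr$ is a reflection.
\end{proof}

\section{Reflectivity of colocalizing subcategories}
\label{secreflective}

We use \emph{Vop\v{e}nka's principle} in the following form \cite[Lemma~6.3]{AR}: if objects $X_s$ of a locally presentable category are indexed by all the ordinals, then there is a morphism $X_s\to X_t$ for some $s<t$. As in \cite{AR} and \cite{CGR}, we allow choice for classes. The principle implies that \emph{every class of objects in a locally presentable category has a subset such that each member of the class receives a morphism from some member of the subset}. Indeed, otherwise we could recursively choose members $X_t$ that receive no morphism from any $X_s$ with $s<t$. Recall also that, if $\cK$ is locally presentable, then so are all categories of small diagrams in $\cK$ and all categories of objects under a fixed object \cite[1.54 and~1.57]{AR}.

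If $\cK$ is a stable model category, then $\Ho(\cK)$ is triangulated \cite[\S\,7.1]{Ho}. It has products and coproducts, and a coproduct of cofibrant objects in $\cK$ is also their coproduct in $\Ho(\cK)$ \cite[1.3.11]{Ho}. Every morphism in $\Ho(\cK)$ from a cofibrant object to a fibrant one is represented by a morphism of~$\cK$ \cite[1.2.10]{Ho}.

The following lemma is our only use of Vop\v{e}nka's principle. When $I$ has one element, the argument is that of \cite[6.26]{AR} and \cite[Theorem~2.1]{CGR}.

\begin{lemma}
\label{solution}
Let $\cK$ be a locally presentable stable model category, and assume Vop\v{e}nka's principle. For every object $A$ of $\Ho(\cK)$, every subcategory $\cD\subseteq\Ho(\cK)$ and every set~$I$, there is a set $\cS\subseteq\cD$ such that each morphism $g\colon A\to\coprod_{i\in I}D_i$ with all $D_i\in\cD$ factors as
\[
A\longrightarrow\coprod_{i\in I}S_i\xrightarrow{\ \coprod f_i\ }\coprod_{i\in I}D_i
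\]
for some morphisms $f_i\colon S_i\to D_i$ with $S_i\in\cS$.
\end{lemma}

\begin{proof}
We may suppose that $A$ is cofibrant. Consider the category of diagrams
\[
A\stackrel{a}{\longrightarrow} Z\stackrel{y_i}{\longleftarrow} Y_i \qquad (i\in I)
\]
in $\cK$, whose morphisms are the maps of diagrams that are the identity on~$A$. It is locally presentable, since it is the category of diagrams $(Y_i\to Z)_{i\in I}$ under the diagram $(0\to A)_{i\in I}$. Call a diagram \emph{admissible} if every $Y_i$ is in $\cD$ and the $y_i$ exhibit $Z$ as a coproduct in $\Ho(\cK)$. By Vop\v{e}nka's principle, there is a set of admissible diagrams such that every admissible diagram receives a morphism from one of them. Let $\cS$ be the set of all the objects $Y_i$ occurring in these diagrams.

Given $g$, choose a cofibrant replacement $Y_i$ of each~$D_i$, a fibrant replacement $Z$ of the coproduct of the $Y_i$ in~$\cK$, and a morphism $a\colon A\to Z$ representing~$g$. This diagram is admissible, so it receives a morphism from a diagram $(a',y_i')$ of our set. Its components $f_i\colon Y_i'\to Y_i$ and $z\colon Z'\to Z$ satisfy $zy_i'=y_if_i$ and $za'=a$. The first equation says that $z=\coprod f_i$ in $\Ho(\cK)$, and the second is the required factorization.
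\end{proof}

\begin{theo}
\label{reflective}
Assume Vop\v{e}nka's principle, and let $\cK$ be a locally presentable stable model category. Then each subcategory $\cL\subseteq\Ho(\cK)$ closed under products and fibres is reflective. In particular, this holds for all semicolocalizing and all colocalizing subcategories.
\end{theo}

\begin{proof}
Let $X$ be any object. By Lemma~\ref{solution}, with $I$ a singleton, there is a set $\cS\subseteq\cL$ such that every morphism from $X$ to an object of $\cL$ factors through an object of~$\cS$. Hence the canonical morphism $X\to\prod_{S\in\cS}\prod_{X\to S}S$ is a weak reflection onto~$\cL$, and Proposition~\ref{upgrade} applies.
\end{proof}

\section{Coreflectivity of localizing subcategories}
\label{seccoreflective}

An object $G$ of $\cT$ will be called a \emph{generator} if $\Sigma G\cong G$ and $\cT(G,X)=0$ only for $X=0$. In this case a morphism $\varphi$ is invertible whenever $\cT(G,\varphi)$ is bijective, since there are then no nonzero morphisms from $G$ to its cofibre.

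According to \cite[Theorem~7.3.1]{Ho}, if $\cK$ is a cofibrantly generated pointed model category, then every nonzero object of $\Ho(\cK)$ receives a nonzero morphism from $\Sigma^kQ$, for some $k\ge 0$ and some cofibre $Q$ of a generating cofibration. Thus, if $\cK$ is stable and combinatorial, the coproduct of the $\Sigma^kQ$ for all such $Q$ and all $k\in\mathbb{Z}$ is a generator of $\Ho(\cK)$.

\subsection{Killing objects of finite length}

Let $\cS$ be a set of objects of $\cT$ closed under~$\Sigma$. Zero objects are said to have \emph{length at most~$0$}. An object $E$ has \emph{length at most $n+1$} if there is a triangle
\begin{equation}
\label{length}
E'\longrightarrow E\longrightarrow P\longrightarrow\Sigma E'
\end{equation}
where $E'$ has length at most $n$ and $P$ is a coproduct of objects of~$\cS$. The objects of finite length lie in $\sloc(\cS)$, and they form a class closed under~$\Sigma$.

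For an object $X$, define its \emph{tower} by setting $X_0=X$ and choosing triangles
\[
P_n\longrightarrow X_n\stackrel{t_n}{\longrightarrow}X_{n+1}\longrightarrow\Sigma P_n,
\qquad P_n=\coprod_{S\in\cS}\ \coprod_{S\to X_n}S,
\]
where $P_n\to X_n$ is the canonical morphism. Thus $t_nf=0$ for every $f\colon P\to X_n$ such that $P$ is a coproduct of objects of~$\cS$. Let $j_n\colon X\to X_n$ be the composite $t_{n-1}\cdots t_0$, with $j_0=1$, and choose triangles
\begin{equation}
\label{fibres}
F_nX\longrightarrow X\stackrel{j_n}{\longrightarrow}X_n\longrightarrow\Sigma F_nX.
\end{equation}

\begin{lemma}
\label{ghost}
For every object $X$, the following hold:
\begin{itemize}
\item[{\rm (a)}] $F_nX$ has length at most $n$.
\item[{\rm (b)}] There is a morphism $q_X\colon X\to X'$ with fibre in $\sloc(\cS)$ such that $q_Xf=0$ for every $f\colon E\to X$ where $E$ has finite length.
\end{itemize}
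\end{lemma}

\begin{proof}
Part (a) follows by induction from $F_0X=0$ and the triangles $F_nX\to F_{n+1}X\to P_n\to\Sigma F_nX$ given by the octahedral axiom.

For (b), let $q_X$ be a cofibre of the morphism $\coprod_nF_nX\to X$, whose domain is in $\sloc(\cS)$ by~(a). It is enough to show that $j_nf=0$ if $E$ has length at most~$n$, since $f$ then factors through $F_nX$. This is clear for $n=0$. If $E$ fits into a triangle \eqref{length}, then $j_nf$ vanishes on $E'$ by induction. Hence it factors through~$P$, and so $j_{n+1}f=t_nj_nf=0$.
\end{proof}

\subsection{Construction of coreflections}

We now show that two applications of Lemma~\ref{ghost} are enough to kill an entire semilocalizing subcategory. As explained in the introduction, the argument is a relative version of those in \cite{Mo} and~\cite{MR}.

\begin{propo}
\label{key}
Let $\cT$ have a generator $G$, and let $\cC\subseteq\cT$ be semilocalizing. Suppose that there is a set $\cS\subseteq\cC$ such that every morphism $G\to\coprod_{n\ge 0}C_n$ with all $C_n\in\cC$ factors through a coproduct of morphisms $f_n\colon S_n\to C_n$ with $S_n\in\cS$. Then $\cC$ is coreflective and $\cC=\sloc(\cS)$.
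\end{propo}

\begin{proof}
Closing $\cS$ under $\Sigma$ affects neither the hypothesis nor $\sloc(\cS)$, so we assume that $\Sigma\cS\subseteq\cS$. For an object $X$ of~$\cT$, consider the composite
\[
X\xrightarrow{\ q_X\ }X'\xrightarrow{\ q_{X'}\ }X''.
\]
We claim that $q_{X'}q_Xf=0$ for every $f\colon C\to X$ with $C\in\cC$.

Let $t_n\colon C_n\to C_{n+1}$ be the tower of~$C$. Each $C_n$ is in~$\cC$, since $\cC$ is closed under coproducts and cofibres. Let $\sigma$ be the endomorphism of $\coprod_nC_n$ that maps each summand $C_n$ to the next one by~$t_n$. By hypothesis, any $G\to\coprod_nC_n$ factors through some $\coprod_nf_n$, and $\sigma\circ\coprod_nf_n=0$ because $t_nf_n=0$ for all~$n$. Therefore $\cT(G,1-\sigma)$ is the identity, and so
\begin{equation}
\label{invertible}
1-\sigma \ \text{ is invertible.}
\end{equation}

Now consider the triangles \eqref{fibres} for~$C$. As $F_nC$ has finite length, $q_Xf$ vanishes on $F_nC$. Hence, for each~$n$, there is a morphism $g_n\colon C_n\to X'$ with $g_nj_n=q_Xf$. The difference $g_n-g_{n+1}t_n$ vanishes after composing with~$j_n$, so it factors through $\Sigma F_nC$, which also has finite length. It is thus killed by~$q_{X'}$. This means that the morphism $h\colon\coprod_nC_n\to X''$ with components $q_{X'}g_n$ satisfies $h(1-\sigma)=0$. By~\eqref{invertible}, $h=0$. Its component on $C_0=C$ is $q_{X'}q_Xf$, and the claim is proved.

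Let $W\to X$ be a fibre of $q_{X'}q_X$. Then $W\in\sloc(\cS)\subseteq\cC$, since $W$ is an extension of the fibres of $q_X$ and~$q_{X'}$. By the claim, $W\to X$ is a weak coreflection onto~$\cC$, so $\cC$ is coreflective by Proposition~\ref{upgrade}. If $X$ is in~$\cC$, then the identity of $X$ factors through~$W$, and hence $X\in\sloc(\cS)$ by the dual of Lemma~\ref{split}.
\end{proof}

\begin{theo}
\label{coreflective}
Assume Vop\v{e}nka's principle. Let $\cK$ be a stable combinatorial model category or, more generally, a locally presentable stable model category such that $\Ho(\cK)$ has a generator. Then each semilocalizing subcategory $\cC\subseteq\Ho(\cK)$ is coreflective and singly generated.
\end{theo}

\begin{proof}
Apply Lemma~\ref{solution} with $A$ a generator, $\cD=\cC$ and $I=\mathbb{N}$. The resulting set $\cS$ satisfies the hypothesis of Proposition~\ref{key}. Hence $\cC$ is coreflective and equal to $\sloc(\cS)$, which is generated by $\coprod_{S\in\cS}S$ since semilocalizing subcategories are closed under retracts.
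\end{proof}

In particular, a localizing subcategory is coreflective, and it is the smallest localizing subcategory containing a certain object. The coreflection is then exact in the terminology of~\cite{CGR}, where this means that its image is localizing. We have neither used nor reproved the auxiliary fact that singly generated subcategories are coreflective without large cardinals \cite[Theorem~3.7]{CGR}.

The generator cannot be omitted from Theorem~\ref{coreflective}. Chain complexes of abelian groups form a locally presentable stable model category whose weak equivalences are the chain homotopy equivalences~\cite{CH}, and its homotopy category has a localizing subcategory that is not coreflective~\cite{MS}.

\section{Orthogonality and $t$-structures}
\label{secorthogonality}

For a class of objects $\cD$, we write $\cD^{\perp}$ for the class of those $Y$ with $\cT(D,Y)=0$ for all $D\in\cD$, and we define ${}^{\perp}\cD$ dually. If $\cC$ is semilocalizing, then $\cC^{\perp}$ is closed under products, extensions and~$\Sigma^{-1}$, so it is semicolocalizing. If $\cC$ is localizing, then $\cC^{\perp}$ is colocalizing. The dual statements hold as well. On the subcategories considered here, these operations agree with the semiorthogonality and the orthogonality of~\cite{CGR}.

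The following observation goes back to Keller and Vossieck~\cite{KV}.

\begin{lemma}
\label{aisle}
Let $\cC\subseteq\cT$ be semilocalizing and coreflective. Then the cofibre of each coreflection $c\colon CX\to X$ is in $\cC^{\perp}$, and $\cC={}^{\perp}(\cC^{\perp})$. Dually, $\cL=({}^{\perp}\cL)^{\perp}$ if $\cL$ is semicolocalizing and reflective.
\end{lemma}

\begin{proof}
Choose a triangle $CX\stackrel{c}{\to}X\stackrel{l}{\to}Y\stackrel{d}{\to}\Sigma CX$, and let $f\colon D\to Y$ with $D\in\cC$. Form a triangle $CX\stackrel{u}{\to}E\to D\stackrel{df}{\to}\Sigma CX$. Comparing the two triangles, we obtain $h\colon E\to X$ with $hu=c$. Since $E\in\cC$, we have $h=ck$ for some~$k$, and $cku=c$ forces $ku=1$. Hence $df=0$, so $f$ lifts to~$X$. The lifting factors through~$c$, and therefore $f=0$. Thus $Y\in\cC^{\perp}$. If $X\in{}^{\perp}(\cC^{\perp})$, then $l=0$, so $X$ is a retract of $CX$ and belongs to~$\cC$. The inclusion $\cC\subseteq{}^{\perp}(\cC^{\perp})$ is obvious.
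\end{proof}

\begin{coro}
\label{bijection}
Under the hypotheses of Theorem~\ref{coreflective}, the assignments $\cC\mapsto\cC^{\perp}$ and $\cL\mapsto{}^{\perp}\cL$ are mutually inverse bijections between the semilocalizing and the semicolocalizing subcategories of $\Ho(\cK)$. They restrict to bijections between localizing and colocalizing subcategories. For each semilocalizing~$\cC$, the pair $(\cC,\Sigma(\cC^{\perp}))$ is a $t$\nobreakdash-structure, and $\cC^{\perp}=\{\Sigma^kA\mid k\ge 0\}^{\perp}$ for some object~$A$.
\end{coro}

\begin{proof}
By Theorems \ref{reflective} and~\ref{coreflective}, Lemma~\ref{aisle} applies to all these subcategories. It gives the bijections, and also the truncation triangles of the $t$\nobreakdash-structure. Finally, write $\cC=\sloc(A)$. For any~$Y$, the objects $D$ that admit no nonzero morphism $\Sigma^kD\to Y$ with $k\ge 0$ form a semilocalizing subcategory, which contains $\cC$ if and only if it contains~$A$. This proves the last assertion.
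\end{proof}

\end{document}
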